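# Exact Whitham Shocks and the Minimal Resonant Wave Amplitude for the Extended Korteweg-de Vries Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the front of a cross-over dispersive shock wave, a train of solitary waves meets a short resonant wavetrain. For the extended Korteweg-de Vries equation this front has been modelled by approximate jump conditions, which have no real solution for the water wave coefficients. Here such fronts are constructed as exact travelling waves in the weakly nonlinear limit, for all higher order coefficients at which two Stokes constants are non-zero. The energy jump condition is replaced by an explicit relation containing the ratio $\kappa$ of these constants. If $\kappa>0$, the resonant amplitude has an asymptotically sharp lower bound, valid for all small travelling waves. If $\kappa<0$, which holds on an open set of coefficients, there are bores with no resonant wavetrain ahead of them. Energy conservation gives $\kappa=1$, whereas it is proved that $1.5<\kappa<2.5$ for water waves. The minimal amplitude for water waves is over 24 times smaller than that for the Kawahara equation.

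## 1 Introduction

An undular bore, or dispersive shock wave (DSW), is the oscillatory transition by which a dispersive medium passes between two uniform states [1,2]. In shallow water it is described at leading order by the Korteweg-de Vries (KdV) equation, and at the next order by the extended KdV (eKdV) equation [3]. The latter has short linear waves which travel at the speed of the solitary waves of the bore, so that a resonant wavetrain appears ahead of it [4]. In the cross-over DSW (CDSW) this wavetrain is followed by an irregular train of solitary waves of roughly equal height.

Baqer and Smyth [5] described the CDSW by joining a Stokes wave to a train of equal solitary waves with a Whitham shock, that is, a jump in the parameters of a wavetrain. Their predictions agree well with numerical solutions. However, the equal amplitudes are assumed, the spacing of the solitary waves does not enter the jump conditions, and the energy law used is only approximate. Their equations have no real solution for the water wave coefficients. From this they inferred that the resonant amplitude is minimal on regions of coefficient space, rather than at the nodes proposed in [6]. The approach has since been applied to the other bore regimes [7] and combined with variational solitary waves [8], and it remains approximate.

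A Whitham shock is admissible if a travelling wave joins its two wavetrains [9]. Such waves have been computed for Hamiltonian equations, notably the Kawahara equation, where a first integral supplies the energy jump condition [9,10,11]. The eKdV equation for water waves lacks this energy integral.

The radiation from a single solitary wave is better understood. It is exponentially small, and its size is fixed by a Stokes constant, found by matching in the complex plane [12,13,14]. This constant gives the least tail of a symmetric nonlocal solitary wave [14]. Rigorous results of this type are given in [15,16,17], and the zeros of the constant for a Hamiltonian family are studied in [18]. Waves with several humps have been studied formally [19] and through return maps near a saddle-centre [20,21,22], where a sign condition is known to govern whether an orbit can return.

The present work constructs the Whitham shocks of the CDSW as exact solutions, including for water waves. It uses the complex matching of the above papers and a gluing argument in the manner of Lin [23]. The new ingredient is a second Stokes constant, that of the adjoint equation, which takes the place of energy conservation. This gives the jump condition, the spacing of the solitary waves and the sharp minimal resonant amplitude (Theorem 1). Both constants are then bounded for water waves (Theorem 2). The results concern steady fronts in the weakly nonlinear limit. The evolution of a step towards such a front is not treated.

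## 2 Extended Korteweg-de Vries equation

Consider
$$u_t+6uu_x+u_{xxx}+\epsilon\left[c_1u^2u_x+c_2u_xu_{xx}+c_3uu_{xxx}+c_4u_{xxxxx}\right]=0 \tag{1}$$
with $\delta=\epsilon c_4>0$. Set
$$\alpha=c_1/c_4,\qquad \beta=c_2/c_4,\qquad \gamma=c_3/c_4,\qquad \nu=3\gamma-\beta .$$
We seek travelling waves $u=\delta^{-1}v\big((x-U_st)/\sqrt\delta\big)$. The velocity is written in terms of the solitary wave amplitude $a_s$:
$$U_s=2a_s+4\delta a_s^2,\qquad \lambda=\sqrt{2\delta a_s},\qquad k=\sqrt{1+\lambda^2},\qquad \sigma=k^2+\lambda^2 .$$
The weakly nonlinear limit is $\lambda\to0$ with $\alpha,\beta,\gamma$ fixed. From now on $x$ denotes the argument of $v$. With the undisturbed level at zero, one integration gives
$$Pv+N(v)=0,\qquad P=(\partial^2-\lambda^2)(\partial^2+k^2),\qquad N=3v^2+\frac\alpha3v^3+\gamma vv''+\frac{\beta-\gamma}{2}v'^2 . \tag{2}$$
This equation is invariant under $x\to-x$. Its linearisation $\mathcal L=P+N'(v)$ has the adjoint
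$$\mathcal L^*\phi=P\phi+(6v+\alpha v^2)\phi+\gamma v\phi''+\nu(v'\phi)'. \tag{3}$$

For $\lambda=0$, equation (2) and $\mathcal L^*\phi=0$ have the formal solutions
$$v=\sum_{n\ge1}(-1)^nd_nx^{-2n},\qquad \phi=\sum_{n\ge1}(-1)^{n-1}e_nx^{-2n-1},\qquad d_1=2,\quad e_1=4 .$$
For $n\geq 2$, with all summation indices positive,
$$\begin{aligned}(2n+4)(2n-3)d_n={}&\frac{(2n+1)!}{(2n-3)!}d_{n-1}+3\sum_{\substack{i+j=n+1\\ i,j\ge2}}d_id_j+\frac\alpha3\sum_{i+j+l=n+1}d_id_jd_l\\&-\sum_{i+j=n}\left[\gamma n(2n+1)-2\nu ij\right]d_id_j,\end{aligned} \tag{4}$$
$$\begin{aligned}(2n+5)(2n-2)e_n={}&\frac{(2n+2)!}{(2n-2)!}e_{n-1}+6\sum_{\substack{i+j=n+1\\ i\ge2}}d_ie_j+\alpha\sum_{i+l+j=n+1}d_id_le_j\\&-\sum_{i+j=n}\left[\gamma(2j+1)(2j+2)+4\nu i(n+1)\right]d_ie_j .\end{aligned} \tag{5}$$
The two Stokes constants are
$$\Lambda=\lim_{n\to\infty}\frac{d_n}{(2n-1)!},\qquad \Lambda^*=\lim_{n\to\infty}\frac{e_n}{(2n)!}. \tag{6}$$
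These limits always exist, by Lemma 1 below. In the energy conserving case $c_2=2c_3$ we have $\mathcal L^*=\mathcal L$ and $\phi=v'$, so that $\Lambda^*=\Lambda$.

A *Whitham shock* will mean a solution of (2) which tends, with its derivatives, to a Stokes wave as $x\to+\infty$ and to a periodic train of solitary waves as $x\to-\infty$. The amplitude $a$ of the Stokes wave is that of its first harmonic. The jump conditions for mass and for waves hold automatically, as (2) is the integrated mass equation and both wavetrains move with the shock.

**Theorem 1.** *Suppose that $\Lambda\Lambda^*\ne0$, and set*
$$\kappa=\Lambda^*/\Lambda,\qquad \rho_0=2\pi|\Lambda|e^{-\pi/\lambda}.$$

*(i) Let $b_0,\dots,b_J$, $J\geq1$, be positive numbers with $b_J>1/2$ and*
$$|b_j-b_{j-1}|<1<b_j+b_{j-1},\qquad \kappa(b_0^2-b_j^2)>0,\qquad 1\le j\le J. \tag{7}$$
*Put $b_j=b_J$ for $j>J$. For all small $\lambda$ there is a Whitham shock with $a=b_0\rho_0$ and the following properties.*

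- *Each of its solitary waves is a translate of $\frac12\lambda^2\operatorname{sech}^2(\lambda x/2)+O(\lambda^4)$, and their heights agree to within $O(\rho_0)$.*
- *The $j$th gap between crests, counted from the front, carries a short wave of amplitude $(b_j+o(1))\rho_0$. Its length $L_j$ satisfies $16\lambda^6e^{-\lambda L_j}=[\kappa(b_0^2-b_j^2)+o(1)]\rho_0^2$.*
- *The period $L$ of the limiting train satisfies the jump condition*

$$a^2=\frac{\rho_0^2}{4\sin^2(kL/2)}+\frac{16}{\kappa}\lambda^6e^{-\lambda L}+o(\rho_0^2). \tag{8}$$

*(ii) If $\kappa>0$, every $b_0>1/2$ occurs in (i). Conversely, fix $b<1/2$ and $K>0$. For small $\lambda$, a solution with $|v|\le K\lambda^2$ on $\mathbb R$ which tends to a Stokes wave of amplitude $0\le a\le b\rho_0$ as $x\to+\infty$ is that Stokes wave.*

*(iii) If $\kappa<0$, every $b_0>0$ occurs in (i). In addition, for each large integer $\ell$ there is a value $\lambda_\ell\sim\ell^{-1/2}$ at which a Whitham shock with $a=0$ exists.*

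For $\kappa>0$, the minimal resonant amplitude in the original variables is therefore
$$A_{\min}\sim\frac{\pi|\Lambda|}{\epsilon c_4}\exp\left(-\frac{\pi}{\sqrt{2\epsilon c_4a_s}}\right). \tag{9}$$

## 3 Resonant Stokes wave

Any function splits as $w=w_s+w_r$ into a long wave part and a short wave part,
$$w_s=\frac{w''+k^2w}{\sigma},\qquad w_r=\frac{\lambda^2w-w''}{\sigma},\qquad Z[w]=w_r-\frac ikw_r' .$$
Then $w''=\lambda^2w_s-k^2w_r$, and $Pw=-F$ is equivalent to
$$w_s''-\lambda^2w_s=-F/\sigma,\qquad w_r''+k^2w_r=F/\sigma . \tag{10}$$
The second equation is $Z'=ikZ-iF/(\sigma k)$. In estimates, $|w|_3$ denotes $|w_s|+|w_s'|+|w_r|+|w_r'|$.

For the Stokes wave put $S=a\cos k_ax+w$, with $w$ even, of period $2\pi/k_a$ and without first harmonic. For $k_a$ near $k$, the symbol of $P$ on the $n$th harmonic has modulus at least $c\lambda^2(1+n^4)$ when $n\ne1$. Since $N$ contains only two derivatives, the Lyapunov-Schmidt reduction applies for $a\ll\lambda^2$. It gives
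$$S=a\cos k_ax+O(a^2/\lambda^2),\qquad k_a=k+O(a^2/\lambda^2), \tag{11}$$
with the same error in the derivatives up to third order. These waves and their translates fill the centre manifold of $v=0$. For $a=O(\rho_0)$ their two non-trivial Floquet exponents are $\pm\lambda(1+o(1))$.

## 4 Equal amplitude solitary waves of the CDSW

Let $q=\frac12\sigma\lambda^2\operatorname{sech}^2(\lambda x/2)$. The flanks of the solitary waves are supplied by the following lemma, which is proved in Appendix A.

**Lemma 1.** *For small $\lambda$ there are a real solution $V$ of (2) on $x\ge0$, with $V_s'(0)=0$, and a real solution $\Phi$ of the adjoint equation about $V$, such that*
$$V_s-q,\ \ \frac{V_s'-q'}{\lambda},\ \ Z[V]=O(\lambda^4e^{-\lambda x}),\qquad \Phi_s-q',\ \ \frac{\Phi_s'-q''}{\lambda},\ \ Z[\Phi]=O(\lambda^5e^{-\lambda x}).$$
*A second real solution $V_d$ of (2) obeys the estimates for $V$, with $q$ replaced by $-\frac12\sigma\lambda^2\operatorname{cosech}^2((\lambda x+1)/2)$. All three depend continuously on $\lambda$. The limits (6) exist, and the numbers*
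$$\rho=-\frac2kV_r'(0),\qquad \rho^*=-2k\,(\sigma\Phi_r-\gamma V\Phi)(0)$$
*satisfy $e^{\pi/\lambda}\rho\to2\pi\Lambda$ and $e^{\pi/\lambda}\rho^*\to2\pi\Lambda^*$.*

With $\mathcal L$ the linearisation about $V$, define
$$B[w]=\sigma(\Phi_sw_s'-\Phi_s'w_s)-\sigma(\Phi_rw_r'-\Phi_r'w_r)+\gamma V(\Phi w'-\Phi'w)+(\beta-2\gamma)V'\Phi w. \tag{12}$$
Differentiation gives $B[w]'=\Phi\,\mathcal Lw$.

Crests will be located by the condition $v_s'=0$. Translate a crest to $x=0$, let $\check v(x)=v(-x)$, and set
$$z^+=\frac{Z[v-V](0)}{\rho},\quad h^+=\frac{B[v-V](0)}{\rho^2},\qquad z^-=\frac{\overline{Z[\check v-V](0)}}{\rho},\quad h^-=\frac{B[\check v-V](0)}{\rho^2}.$$
Thus $z^\pm$ are the short wave amplitudes to the right and left of the crest, and $h^\pm$ play the role of the long wave energy. The coefficient of $w_s(0)$ in $B[w](0)$ is $\frac14\lambda^4(1+o(1))$. Hence either pair $(z^\pm,h^\pm)$ determines the solution.

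We have $\operatorname{Im}Z[V](0)=\rho/2$. Also, of the four initial values of $v-\check v$, only $(v-\check v)_r'(0)=2v_r'(0)$ can be non-zero. These two facts give the exact relations
$$z^-=z^++i,\qquad h^+-h^-=-\kappa_\lambda\left(\operatorname{Im}z^++\tfrac12\right)=\frac{\kappa_\lambda}{2}\left(|z^+|^2-|z^-|^2\right), \tag{13}$$
where $\kappa_\lambda=\rho^*/\rho\to\kappa$. Conversely, a solution ending at a crest with data $(z^-,h^-)$ and one starting there with data $(z^+,h^+)$ join smoothly if (13) holds.

It remains to solve (2) between crests and ahead of the lead crest. Put
$$g(L)=8\lambda^6e^{-\lambda L}/\rho^2 .$$

**Lemma 2.** *Fix $C_0>1$, and let $|z|\le C_0$ and $C_0^{-1}\le g(L)\le C_0$. For small $\lambda$ there is a locally unique solution $v=V(x)+V(L-x)+O(\rho)$ on $[0,L]$ with crests at both ends and $z^+=z$ at $x=0$. It satisfies*
$$h^+\big|_{0}=-g(L)+O(\lambda),\qquad h^-\big|_{L}=-g(L)+O(\lambda),\qquad z^-\big|_{L}=e^{ikL}z+O(\lambda). \tag{14}$$
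*The remainders are continuous in $\lambda$, and their derivatives in $z$ and $L$ are $O(\lambda)$.*

*There is also a solution $V(x)+V_d(L-x)+O(\rho)$, continuous in $L$, with a crest at $0$ at which $z^+=z$ and $h^+=e^{-1}g(L)+O(\lambda)$.*

*Proof.* Write $v=V(x)+V(L-x)+w$ and $\omega=\lambda^2(e^{-\lambda x}+e^{-\lambda(L-x)})$. Note that $L=O(\lambda^{-2})$. The interaction of the two flanks is $O(\lambda^4e^{-\lambda L})=O(\rho^2/\lambda^2)$. With $Z=Z[w]$, equations (10) become
$$w_s''-\lambda^2w_s+\frac6\sigma\left[q(x)+q(L-x)\right]w_s=O(\omega)\left(\lambda^2|w_s|+\lambda|w_s'|+|Z|\right)+O\left(|w|_3^2+\rho^2/\lambda^2\right),$$
$$Z'-ikZ=O(\omega)|w|_3+O\left(|w|_3^2+\rho^2/\lambda^2\right).$$
The boundary conditions prescribe $w_s'(0)$, $w_s'(L)$ and $Z(0)-\rho z$, all of size $O(\rho^2/\lambda^3)$.

The operator $\partial^2-1+3\operatorname{sech}^2(x/2)$ is invertible on the half-line with a Neumann condition, since its decaying null solution $(\operatorname{sech}^2(x/2))'$ has non-zero slope at $0$. We rescale and patch together the two half-line inverses, which is possible as $\lambda L\to\infty$. The long wave operator then has an inverse of norm $O(\lambda^{-2})$ from the supremum norm to the norm $\|w_s\|=\sup(|w_s|+|w_s'|/\lambda)$.

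Let $\|Z\|=\sup|Z|$. As $\int\omega\,dx=O(\lambda)$, on a ball of radius $O(\rho)$ the resulting fixed point map obeys
$$\|w_s\|_{\rm new}\le C\lambda^2\|w_s\|+C\|Z\|+O(\rho^2/\lambda^4),$$
$$\|Z-\rho ze^{ikx}\|_{\rm new}\le C\lambda\left(\|w_s\|+\|Z\|\right)+O(\rho^2/\lambda^4),$$
with corresponding bounds for differences. It is a contraction in the norm $\|w_s\|+4C\|Z\|$. Hence $\|w_s\|=O(\rho)$ and $Z=\rho\,(ze^{ikx}+O(\lambda))$, which gives $z^-$.

Next, $W=v-V$ satisfies $\mathcal LW=O(|W|_3^2)$. Integrating $B[W]'=\Phi\mathcal LW$ gives
$$B[W](0)=B[W](L/2)+O(\lambda^2\rho^2).$$
Let $\eta=2\lambda^2e^{-\lambda L/2}$, which is of exact order $\rho/\lambda$. At $x=L/2$, with relative errors $O(\lambda)$,
$$\Phi_s=-\lambda\eta,\qquad \Phi_s'=\lambda^2\eta,\qquad W_s=\eta,\qquad W_s'=\lambda\eta .$$
The first term of (12) is then $-2\lambda^2\eta^2(1+O(\lambda))$, and the others are $O(\rho^3/\lambda^2)$. This gives $h^+$, and reflection gives $h^-$.

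By Appendix A, $V$ and $\Phi$ are analytic, with the same bounds for $|\operatorname{Im}x|\le1$. The construction therefore applies, along the segment from $0$ to $L$, when $L$ and the two real components of $z$ have imaginary parts of modulus at most one. Cauchy's estimate gives the bounds on the derivatives.

For the last statement replace $V(L-x)$ by $V_d(L-x)$ and impose $w_s'(L)=0$. The half-line operator at that end is invertible by the maximum principle. The values of $W_s$ and $W_s'$ at $L/2$ are multiplied by $-e^{-1}$. ∎

**Lemma 3.** *Let $|z|\le C_0$, and let $S$ be the translate of (11) with first harmonic $\operatorname{Re}(\rho ze^{ik_ax})$. On $x\ge0$ there is a solution $V+S+O(\rho e^{-\lambda x/2})$ with a crest at $0$, at which*
$$z^+=z+O(\lambda),\qquad h^+=O(\lambda^2).$$
*There is also a solution $V_d+S+O(\rho e^{-\lambda x/2})$. Both depend continuously on $z$ and $\lambda$.*

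*Proof.* Write $v=V+S+w$ or $v=V_d+S+w$, with $w_s'(0)=-S_s'(0)$. The equations for $w$ are those of Lemma 2 with a single flank. The forcing is now $O(\lambda^2\rho e^{-\lambda x})$, and there is an additional term $O(\rho|w|_3)$. Insert the weight $e^{\lambda x/2}$ in both norms and integrate the equation for $Z$ from $+\infty$. The same contraction gives $\|w_s\|=O(\rho)$ and $\|Z\|=O(\lambda\rho)$. Finally, $B[v-V]$ vanishes at infinity, so that $\rho^2h^+=\int_0^\infty\Phi\,O(\rho^2)\,dx=O(\lambda^2\rho^2)$. ∎

## 5 Whitham shock between the CDSW and the resonant wavetrain

We now prove the existence statements of Theorem 1. It is convenient to reflect $x$, so that the Stokes wave lies on the left.

**The periodic train.** Let $kL=\theta$ modulo $2\pi$, with $\theta$ in a compact subset of $(0,\pi)$. Take $z=p-i/2$ in Lemma 2, with $p$ real, so that $v'(0)=v'''(0)=0$. The same derivatives vanish at $L$ if $\operatorname{Im}z^-=1/2$, that is, if
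$$p\sin\theta-\tfrac12\cos\theta+O(\lambda)=\tfrac12 .$$
The left side is monotone in $p$, so there is a unique bounded root. The reflection $v(L-x)$ solves the same problem and hence equals $v$. The solution therefore has period $L$, and its amplitude $z^+$ is
$$z_{\rm per}(L)=\tfrac12\cot(\theta/2)-\tfrac i2+O(\lambda),\qquad |z_{\rm per}|^2=\frac1{4\sin^2(\theta/2)}+O(\lambda). \tag{15}$$

**The matching equations.** Number the crests $j=1,2,\dots$. To the left of the first use the reflection of the solution of Lemma 3, parametrised so that $z^-=z_0+O(\lambda)$ and $a=|\rho z_0|$. Between crests $j$ and $j+1$ use Lemma 2 with data $(z_j,L_j)$.

Put $g_j=\frac12\kappa(b_0^2-b_j^2)$, which is positive for $j\ge1$. Since $g'=-\lambda g$, there are integers $n_j$, constant for $j\ge J$, with $g(2\pi n_j/k)=g_j+O(\lambda)$. Write $kL_j=2\pi n_j+\theta_j$ and $\theta_0=0$. By (13) and (14), the pieces form a solution with $a=b_0\rho_0$ if, for $j\ge1$,
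$$z_j+i=e^{i\theta_{j-1}}z_{j-1}+o(1),\qquad \operatorname{Im}z_j+\frac12=\frac{g_j-g_{j-1}}{\kappa}+o(1),\qquad |z_0|=b_0+o(1). \tag{16}$$
Each $o(1)$ is a definite continuous function of the neighbouring unknowns. For $j\ge2$ its Lipschitz constant is also $o(1)$.

Without these remainders, (16) has an explicit solution. By (7), the circles $|z|=b_j$ and $|z+i|=b_{j-1}$ meet at a point $z_j^0$ with $\operatorname{Re}z_j^0>0$. Set $z_0^0=z_1^0+i$, and define $\theta_j^0$ by $z_{j+1}^0+i=e^{i\theta_j^0}z_j^0$. For $j>J$ these angles equal the $\theta^0\in(0,\pi)$ with $2b_J\sin(\theta^0/2)=1$.

**Solution of the matching equations.** Treat the limiting period as a further unknown, $kL=2\pi n_J+\theta^0+\tau$. Let $X_j$ be the deviation of $(z_j,\theta_j)$ from $(z_j^0,\theta_j^0)$ if $j\le J$, and from $(z_{\rm per}(L),\theta^0+\tau)$ if $j>J$. Give $X=(\tau,X_0,X_1,\dots)$ the norm $|\tau|+\sup_j2^j|X_j|$, and weight the equations in the same way.

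For $j\ge J+2$ the equations hold exactly when $X_{j-1}=X_j=0$, because the periodic train is an exact solution. Hence (16) takes the form
$$AX=\mathcal E(X),\qquad \|\mathcal E(X)\|\le o(1)+C\|X\|^2,$$
where $A$ is the linearisation of the system without remainders and is independent of $\lambda$.

The operator $A$ has a bounded inverse, which is found in four steps.

1. The second equation of (16) gives the variations of $\operatorname{Im}z_j$.
2. Since $|z+i|^2=|z|^2+2\operatorname{Im}z+1$, the radial part of the first equation gives the variations of $|z_j|^2-|z_{j-1}|^2$. The third equation starts this recursion.
3. The variations of $|z_j|^2$ thus converge at the rate $2^{-j}$. Their limit determines $\tau$, as $1/(4\sin^2(\theta/2))$ has non-zero derivative at $\theta^0$.
4. The variations of $\operatorname{Re}z_j$ follow because $\operatorname{Re}z_j^0>0$. The angular part of the first equation then gives those of $\arg z_0$ and $\theta_j$.

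It follows that $A^{-1}\mathcal E$ maps a ball of radius $o(1)$ into itself. In the product topology this ball is compact and convex and the map is continuous. The Schauder-Tychonoff theorem gives a fixed point.

The data $(z_j,L_j)$ converge geometrically to $(z_{\rm per}(L),L)$, so the solution tends to a translate of the periodic train. Every crest has height $V(0)+O(\rho)$, and $g(L_j)=g_j+o(1)$. Equation (8) is the identity $b_0^2=b_J^2+2g_J/\kappa$ combined with (15). This proves (i).

If $\kappa>0$ and $b_0>1/2$, conditions (7) hold with $J=1$ and $b_1$ slightly below $b_0$. If $\kappa<0$ and $b_0>0$, they hold with $J=1$ and $b_1=(1+b_0^2)^{1/2}$.

**Fronts with $a=0$.** Let $\kappa<0$, and take $J=1$, $b_0=0$, $b_1=1$ and $n_j=\ell$. Use $V(-x)$ itself on the left, so that $z_0=0$ and $z_1=-i$ exactly. The second equation of (16) with $j=1$ is now an extra condition, which reads
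$$G=-\frac\kappa2+o(1),\qquad\text{where}\quad G=8\lambda^6\rho_0^{-2}e^{-2\pi\ell\lambda/k}.$$
For fixed large $\ell$, $G$ is strictly decreasing in $\lambda\in(0,1)$. It passes through a fixed neighbourhood of $-\kappa/2$ at values $\lambda\sim\ell^{-1/2}$. We may therefore add $G$ to the unknowns and let it determine $\lambda$. The inversion of $A$ is as before, with the recursion starting from $|z_1|=1$. The fixed point argument then completes the proof of (iii). ∎

## 6 Minimal resonant wave amplitude

We return to the original orientation and prove the converse in Theorem 1(ii). The first step shows that a small solution cannot follow the depression branch $V_d$.

**Lemma 4.** *For small $\lambda$, no solution with $|v|\le K\lambda^2$ on $\mathbb R$ satisfies $|v-V_d|_3=O(\rho)$ at $x=0$.*

*Proof.* Reflect $x$, and put $y=-v_s$ and $Z=Z[v]$. At $x=0$,
$$y>0,\qquad y'>\tfrac12\lambda y,\qquad y'+|Z|<\lambda^{1/2}y .$$
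While these inequalities hold, $y\le2K\lambda^2$ and $N=3y^2(1+o(1))$. By (10), $\lambda^2y\le y''\le C\lambda^2y$ and $|Z|'\le C\lambda^2y$. The lower bound on $y''$ preserves the second inequality. The third is preserved because $(y'+|Z|)'\le C\lambda y'<\lambda^{1/2}y'$. So $y$ grows without bound, a contradiction. ∎

Let $v\ne S$ be a solution with $|v|\le K\lambda^2$ which tends to a Stokes wave $S$ of amplitude $a\le b\rho_0$. The manifold of Stokes waves is normally hyperbolic with one stable direction. The solutions tending to $S$ therefore form its one dimensional stable fibre [24]. They are labelled by the coefficient $c$ of the decaying Floquet solution, with $c=0$ for $S$ itself.

Lemma 3, applied on $x\ge\tau$, gives two continuous families in this fibre, close to $V(x-\tau)+S$ and $V_d(x-\tau)+S$ respectively. On each, $c(\tau)\neq0$. Increasing $\tau$ by the period $T$ of $S$ multiplies $c$ by $e^{\lambda T(1+o(1))}$, where any $T$ may be used if $a=0$. Each family therefore covers a half-line of values of $c$.

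The families are disjoint. Indeed, on $x\geq\tau$ the first is bounded below by $-C|\rho|$ and the second above by $C|\rho|$, while their values at $\tau$ are of order $\lambda^2$ and $-\lambda^2$. So together they contain every $c\ne0$. By Lemma 4, $v$ belongs to the first family.

At its lead crest, $|z^+|\le b+o(1)$ and $h^+=o(1)$. Relation (13) gives
$$h^-=\kappa\left(\operatorname{Im}z^++\tfrac12\right)+o(1)\ge\kappa\left(\tfrac12-b\right)+o(1).$$
Thus $\check v$ has bounded crest data, with $h^+$ positive and bounded away from zero. By the intermediate value theorem, $L$ can be chosen so that the last solution of Lemma 2 has the same data. Hence $\check v=V(x)+V_d(L-x)+O(\rho)$ on $[0,L]$. A translate of $v$ then contradicts Lemma 4. This completes the proof of Theorem 1. ∎

## 7 Water waves

For water waves $(c_1,c_2,c_3,c_4)=(-3/2,\,23/4,\,5/2,\,19/40)$ [3], so that
$$(\alpha,\beta,\gamma,\nu)=\tfrac1{19}(-60,\,230,\,100,\,70).$$
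The following result is proved in Appendix B.

**Theorem 2.** *For the water wave coefficients,*
$$0.66\le\Lambda\le0.82,\qquad 1.24\le\Lambda^*\le1.6,\qquad\text{and hence}\qquad 1.5<\kappa<2.5 .$$
*If $c_1,c_2,c_4$ keep their water wave values, then $\Lambda=0$ at $c_3=4$. For $c_3$ slightly below $4$, and on an open set of coefficients containing these points, $\Lambda>0>\Lambda^*$.*

Whitham shocks of CDSW type therefore exist for the water wave coefficients, although the approximate equations of [5] have no solution there. When $c_2=2c_3$, condition (8) has $\kappa=1$ and expresses the conservation of the first integral of (2). For water waves its last main term is smaller by a factor between $1.5$ and $2.5$. The lack of energy conservation thus changes the jump condition at leading order, however small $\epsilon$ is.

For the Kawahara equation, $c_1=c_2=c_3=0$, the published value is $\Lambda\approx19.97$ [12,14]. At equal $\epsilon c_4$ and $a_s$, the minimal amplitude (9) for water waves is smaller by a factor between 24 and 31. It is not zero, and Theorem 1(ii) with $a=0$ excludes small solitary waves with any number of humps.

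For $a_s=1$, formula (9) gives about $8\times10^{-3}$ at $\epsilon=0.15$ and about $5\times10^{-2}$ at $\epsilon=0.3$. The amplitudes reported in [5] are about $6\times10^{-3}$ and $10^{-2}$. Those bores are unsteady and have $\lambda\approx0.38$ and $0.53$, so this is only a rough comparison.

The theorems also bear on the question of nodes and regions raised in [5,6]. Where $\kappa>0$, the minimal amplitude is proportional to $|\Lambda|$, so that its leading term vanishes only as a node $\Lambda=0$ is approached. On the open regions where $\kappa<0$ there is no threshold of this order.

## 8 Conclusions

The Whitham shock at the front of a CDSW has been constructed as an exact travelling wave of the eKdV equation, without use of an energy law. Its solitary waves have equal heights to exponential accuracy, while their spacings can follow any finite pattern allowed by (7). The jump condition and the minimal resonant amplitude are determined by two Stokes constants, both of which have been bounded for water waves.

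The stability of these fronts, and the amplitude selected by a step initial condition, remain open. So do the nodal cases $\Lambda\Lambda^*=0$ and the continuation of the fronts to finite $\lambda$.

## Appendix A. The solitary wave flank and its Stokes constants

This appendix proves Lemma 1.

**Construction.** Let $m=\frac12\lambda|\operatorname{sech}(\lambda x/2)|$ and $\mu=\lambda+m$. For large fixed $R$ and small $\lambda$ we work in
$$\Omega=\left\{\operatorname{Re}x\ge-1,\quad |\operatorname{Im}x|\le\pi/\lambda,\quad \max(\operatorname{Re}x,\ \pi/\lambda-|\operatorname{Im}x|)\ge R\right\}.$$
In its upper half, $\mu$ is comparable to $\lambda+|x-i\pi/\lambda|^{-1}$, and so $\mu\le C/R$. Along horizontal half-lines directed to the right, $m$ and $\mu$ decrease up to a constant factor, and $\int_x^\infty m^2\le Cm^2/\mu$. Also $q^{(j)}=O(m^2\mu^j)$.

The equation $y''-\lambda^2y+6qy/\sigma=0$ has the solution $q'=O(m^2\mu)$. Its exponents at $i\pi/\lambda$ are $-3$ and $4$. Take the solution with exponent $4$ and unit Wronskian with $q'$. By scaling to $\lambda=1$, it is $O(m^{-2}\mu^{-2})$ in the upper half of $\Omega$, and differentiation costs a factor $\mu$. The variation of constants kernel, for $s$ to the right of $x$, therefore satisfies
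$$|\mathcal G(x,s)|+\frac{|\partial_x\mathcal G(x,s)|}{\mu(x)}\le C\,\frac{m(x)^2\mu(x)}{m(s)^2\mu(s)^2}.$$
The lower half of $\Omega$ follows by conjugation.

Integration from $+\infty$ now gives the following bounds, for $j=0,1$. A forcing $O(m^4\mu^{2+j})$ produces $y=O(m^4\mu^j)$ and $y'=O(m^4\mu^{j+1})$ in this long wave equation. In the short wave equation of (10) it produces $r,r'=O(m^4\mu^{j+1})$.

Put $V_s=q+y$ and $V_r=r$, with the norms
$$\|y\|=\sup\frac{|y|+|y'|/\mu}{m^4},\qquad \|r\|=\sup\frac{|r|+|r'|}{m^4}.$$
As $q''-\lambda^2q=-3q^2/\sigma$, the equations are
$$y''-\lambda^2y+\frac6\sigma qy=-\frac{N-3q^2-6qy}{\sigma},\qquad r''+k^2r=\frac{3q^2}{\sigma}+\frac{N-3q^2}{\sigma}.$$
The term $3q^2$ contributes $O(1)$ to $\|r\|$, after one integration by parts. On any fixed ball, for $R$ large,
$$N-3q^2-6qy=O(m^4\mu^2)\left(1+\|r\|+R^{-1}\|y\|\right),\qquad N-3q^2=O(m^4\mu^2)\left(1+\|r\|+\|y\|\right),$$
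with corresponding bounds for differences. The fixed point map thus obeys
$$\|y\|_{\rm new}\le C\left(1+\|r\|+R^{-1}\|y\|\right),\qquad \|r\|_{\rm new}\le C+CR^{-1}\left(\|r\|+\|y\|\right).$$
It is a contraction in $\|y\|+4C\|r\|$, uniformly in $\lambda$.

For the adjoint put $\Phi_s=q'+\tilde y$. The terms of (3) other than $P\Phi$ equal $6q\Phi_s+O(m^4\mu^3)$. The same argument applies with one more factor of $\mu$ in each bound.

The resulting $V$ and $\Phi$ are analytic, and are real on $\operatorname{Im}x=0$ and $\operatorname{Im}x=\pi/\lambda$. They are continuous in $\lambda$ by compactness and uniqueness. Set $V_d(x)=V(x+(1+i\pi)/\lambda)$.

For $|x|\le1$ we have $V_s''=-\frac14\lambda^4(1+o(1))$, while $V_s'(0)=O(\lambda^5)$. So $V_s'$ has a real zero of size $O(\lambda)$. Translating $V$ and $\Phi$ to put this zero at the origin gives the estimates of Lemma 1.

**The inner limit.** In the variable $t=x-i\pi/\lambda$ the contraction also applies at $\lambda=0$, with $q=-2/t^2$ and $m=\mu=1/|t|$. By compactness, dominated convergence and uniqueness, $V$ and $\Phi$ converge locally uniformly in $t$ to solutions
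$$\hat V=-2t^{-2}+O(t^{-4}),\qquad \hat\Phi=4t^{-3}+O(t^{-5})$$
of the equations with $\lambda=0$. By reflection in the real axis these are defined for all large $t$ with $\operatorname{Re}t\ge0$.

**The exponentially small terms.** Since $\mathcal LV'=0$, the quantity $B[V']$ is constant, and it vanishes at infinity. At $x=0$ we have $V_s'=0$, $V_s''\sim-\lambda^4/4$ and $V_r''=O(\lambda^4)$. So $B[V'](0)=0$ gives
$$|\Phi_s(0)|\le C|\xi|,\qquad\text{where}\quad \xi=\left(V_r'(0),\Phi_r(0)\right).$$

On $x=iY$, let $X(Y)$ consist of $\operatorname{Im}V_s$, $\operatorname{Im}V_r$, $\operatorname{Re}\Phi_s$, $\operatorname{Re}\Phi_r$ and their $Y$ derivatives. The only entries of $X(0)$ which can be non-zero are $V_r'(0)$, $\Phi_r(0)$ and $\Phi_s(0)$.

In the variable $Y$, equations (2) and (3) still have real coefficients. Taking the imaginary part of the first and the real part of the second gives
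$$X_Y=A_0X+O(\mu^2)|X| .$$
Here $A_0$ represents $w_{s,YY}=-\lambda^2w_s$ and $w_{r,YY}=k^2w_r$, so that $\|e^{A_0Y}\|\le Ce^{kY}$. Since $\int_0^{\pi/\lambda-y}\mu^2\,dY\le C/y$, Gronwall's inequality gives
$$X(Y)=e^{A_0Y}X(0)+O\left(e^{kY}|\xi|/y\right)\qquad\text{at } Y=\pi/\lambda-y .$$
For fixed large $y$ and small $\lambda$ it follows that
$$2e^y\left(\operatorname{Im}V,\operatorname{Re}\Phi\right)(i\pi/\lambda-iy)=e^{\pi/\lambda}\left[\xi+O\left((y^{-1}+\lambda)|\xi|\right)\right].$$
The left side converges as $\lambda\to0$. So $e^{\pi/\lambda}\xi$ is bounded, and each of its limit points lies within $O(1/y)$ of $2e^y(\operatorname{Im}\hat V,\operatorname{Re}\hat\Phi)(-iy)$. Letting $y\to\infty$ shows that both limits in
$$\lim_{\lambda\to0}e^{\pi/\lambda}\xi=\lim_{y\to\infty}2e^y\left(\operatorname{Im}\hat V,\operatorname{Re}\hat\Phi\right)(-iy) \tag{A1}$$
exist and are equal.

**The late coefficients.** Extend $\hat V$ evenly and $\hat\Phi$ oddly to $\operatorname{Re}t<0$. Cauchy's formula outside a large disc $|t|\le R'$, with the jumps across the imaginary axis included, gives
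$$\hat V(t)=\hat V_0(t)+\frac2\pi\int_{R'}^\infty\frac{y\operatorname{Im}\hat V(-iy)}{y^2+t^2}\,dy,\qquad \hat\Phi(t)=\hat\Phi_0(t)+\frac2\pi\int_{R'}^\infty\frac{t\operatorname{Re}\hat\Phi(-iy)}{y^2+t^2}\,dy .$$
Here $\hat V_0$ is even, $\hat\Phi_0$ is odd, and both are analytic at infinity. Expanding the kernels gives differentiable asymptotic series as $t\to+\infty$, whose coefficients must obey (4) and (5). Hence
$$d_n=-\frac2\pi\int_{R'}^\infty y^{2n-1}\operatorname{Im}\hat V(-iy)\,dy+O(C^n),\qquad e_n=-\frac2\pi\int_{R'}^\infty y^{2n}\operatorname{Re}\hat\Phi(-iy)\,dy+O(C^n).$$
So the limits (6) exist, and (A1) equals $-\pi(\Lambda,\Lambda^*)$. As $V(0)\Phi(0)=O(\lambda^2|\xi|)$, the limits for $\rho$ and $\rho^*$ follow. ∎

## Appendix B. Bounds on the Stokes constants

This appendix proves Theorem 2. Put $D_n=d_n/(2n-1)!$ and $E_n=e_n/(2n)!$.

**Water wave coefficients.** Recurrences (4) and (5) give
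$$d_2=\frac{120}{19},\quad d_3=\frac{35200}{19^2},\quad d_4=\frac{25768320}{19^3},\qquad e_2=\frac{720}{19},\quad e_3=\frac{374400}{19^2},\quad e_4=\frac{387714560}{19^3}.$$
In particular $D_2=20/19$, $0.745<D_4<0.746$ and $1.401<E_4<1.402$. We show by induction that
$$0.66\le D_n\le0.82\quad(n\ge3),\qquad 1.24\le E_n\le1.6\quad(n\ge2). \tag{B1}$$
This holds for $n\le4$. For $n\ge5$, separating the terms in $d_{n-1}$ in (4) and those in $e_{n-1}$ in (5) gives
$$D_n=(1+\chi_n)D_{n-1}+\frac{F_n^+-F_n^-}{(2n+4)(2n-3)(2n-1)!},\qquad E_n=(1+\chi_n^*)E_{n-1}+\frac{G_n^+-G_n^-}{(2n+5)(2n-2)(2n)!},$$
where
$$\chi_n=\left.\frac{28s^2-492s-720}{19(s-1)s(s+1)(s+6)}\right|_{s=2n-2},\qquad \chi_n^*=\left.\frac{28s^2-252s-360}{19(s-1)s(s+1)(s+6)}\right|_{s=2n-1}.$$

Both $\chi_n$ and $\chi_n^*$ are at most $7/(19n(n+1))$. In either sequence, the factors $1+\chi$ exceeding one therefore have product less than $1.077$. The negative $\chi_n$ are those with $5\le n\le10$, and their sum exceeds $-0.04$. The only negative $\chi_n^*$ is $\chi_5^*>-0.002$.

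The remaining terms are positive by the induction hypothesis. By log-convexity, a product of factorials with a fixed sum of indices is largest at an extreme choice of the indices. Bounding each sum by the number of its terms times this extreme value gives
$$F_n^+=3\sum_{\substack{i+j=n+1\\ i,j\ge3}}d_id_j\le243(n-4)(2n-5)!,$$
$$F_n^-=\sum_{\substack{i+j=n\\ i,j\ge2}}\left[\gamma n(2n+1)-2\nu ij-2\alpha\right]d_id_j+\frac{|\alpha|}3\sum_{\substack{i+j+l=n+1\\ i,j,l\ge2}}d_id_jd_l\le\left[35n(2n+1)(n-3)+6\right](2n-5)!.$$
In the second line the weight lies between $0$ and $\gamma n(2n+1)$. The contributions of $F_n^+$ and $F_n^-$ to $D_n$ are at most $0.2/n^3$ and $2/n^3$, respectively. Since $\sum_{n\ge5}n^{-3}<0.025$,
$$0.66<0.745-0.04(0.82)-0.05\le D_n\le1.077(0.746+0.005)<0.82 .$$

For the adjoint we treat the terms with $j=1$ in the quadratic sums separately:
$$G_n^+=6\sum_{\substack{i+j=n+1\\ i\ge3}}d_ie_j\le19.7(2n-1)!+189(n-3)(2n-3)!\le25(2n-1)!,$$
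$$\begin{aligned}G_n^-&=\sum_{\substack{i+j=n\\ i\ge2}}\left[\gamma(2j+1)(2j+2)+4\nu i(n+1)-4\alpha\right]d_ie_j+|\alpha|\sum_{\substack{i+l+j=n+1\\ i,l\ge2}}d_id_le_j\\&\le20(2n-1)!+213n^2(n-3)(2n-4)!+42(n-2)(n-3)(2n-5)!\le47(2n-1)!.\end{aligned}$$
Here the weight equals $(280n^2+1160)/19$ for $j=1$ and is at most $4\gamma n^2$ for $j\ge2$. The contributions of $G_n^+$ and $G_n^-$ to $E_n$ are at most $3.2/n^3$ and $6/n^3$. Hence
$$1.24<1.401-0.002(1.6)-0.15\le E_n\le1.077(1.402+0.08)<1.6 .$$
This proves (B1), and with it the bounds on $\Lambda$, $\Lambda^*$ and $\kappa$.

**The node at $c_3=4$.** In general $d_2=30+\alpha/3-\beta-2\gamma$. For the water wave values of $c_1,c_2,c_4$ this is $\frac{80}{19}(4-c_3)$. By (4), each $d_n$ with $n\ge2$ is a polynomial in $\alpha,\beta,\gamma$ divisible by $d_2$. So $\Lambda=0$ when $d_2=0$.

For coefficients in a compact set and $n\geq3$, the termwise estimates above give
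$$|D_n-D_{n-1}|\le Cn^{-2}(M+M^3),\qquad M=\max_{2\le i<n}|D_i| .$$
If $|d_2|$ is small, induction gives $M\le C|d_2|$. Similarly, $|E_n-E_{n-1}|\le Cn^{-2}\max_{j<n}|E_j|$. The polynomials $D_n/d_2$ and $E_n$ therefore converge uniformly near the node, so that $\Lambda/d_2$ and $\Lambda^*$ are continuous there.

At $c_3=4$, with $\tilde d_n=d_n/d_2$, the recurrences reduce to
$$(2n+4)(2n-3)\tilde d_n=p(2n-2)\,\tilde d_{n-1}\quad(n\ge3),\qquad (2n+5)(2n-2)e_n=p(-2n-2)\,e_{n-1}\quad(n\ge2),$$
where
$$p(s)=s(s+1)(s+2)(s+3)-\frac{320s^2+600s+2160}{19}.$$
Now $p>0$ for $s\ge4$ and for $s\le-8$, while $p(-6)=-3240/19$. The ratios of successive terms of $D_n/d_2$ and of $E_n$ are $1+O(n^{-2})$, so both limits are non-zero. Thus $\Lambda/d_2>0$ and $\Lambda^*<0$ at the node. By continuity, $\Lambda>0>\Lambda^*$ for all nearby coefficients with $d_2>0$. ∎
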